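\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Counting Rectangulations of Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic set of $n$ points in the plane has at most $9.97^n$ rectangulations.
The best previous upper bound was $(16+5/6)^n$.
We also prove that the maximum number of rectangulations has an exponential growth constant, and that this constant is strictly larger than $8$, the growth constant of the Baxter numbers.
Finally, we show that the growth constant is computable and determines the maximum up to a factor $\exp(O(\sqrt n\log n))$.
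\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The Baxter number
$$B(n)=\frac{2}{n(n+1)^2}\sum_{k=1}^n\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}$$
has order $8^n/n^4$.
It is the number of Baxter permutations of length $n$ \cite{chung}, of pairs of twin binary trees of size $n$ \cite{dulucq}, and of diagonal rectangulations with $n$ rectangles \cite{ABP,FFNO,drec}.
A diagonal rectangulation can be drawn with its walls passing through prescribed points on the diagonal of a square.
In this paper, we study how much larger the count can be when the points leave the diagonal.

Fix a square $S$.
A finite set $P$ in the interior of $S$ is \emph{generic} if no two of its points lie on a common horizontal or vertical line.
All point sets below are generic, and the interior of a segment always means its relative interior.

\begin{definition}\label{def:rect}
A \emph{rectangulation of $P$} consists of one closed horizontal or vertical segment in $S$ through each point of $P$, called the \emph{wall} of that point, such that:
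\begin{enumerate}
\item The interiors of the walls are pairwise disjoint.
\item Each endpoint of a wall lies on the boundary $\partial S$ or in the interior of another wall.
\end{enumerate}
\end{definition}

The walls cut $S$ into $|P|+1$ rectangles, which we call \emph{rooms}.
An example appears in Figure~\ref{fig:windmill}.
Let $R(P)$ be the number of rectangulations of $P$.
This number depends only on the permutation recording the relative positions of the points.
Let $R(n)$ be the maximum of $R(P)$ over all sets of $n$ points.

Ackerman, Barequet, and Pinter \cite{ABP} began the study of $R(n)$.
They proved that $R(P)=B(n+1)$ when the permutation of $P$ avoids $2413$ and $3142$, conjectured that $R(P)$ is larger otherwise, and proved that $R(n)=O(20^n/n^4)$.
Ackerman~\cite{thesis} lowered the base of the upper bound to $18$.
Felsner \cite{air} proved that $R(P)\geq B(n+1)$ for every $P$ and posed the problem of improving the upper bound.
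Ashbach and Pichini \cite{AP} then obtained $R(n)\leq(16+5/6)^n$.
To our knowledge, these results left the base of the exponential anywhere between $8$ and $16+5/6$.
Our main result removes more than three quarters of this interval.

\begin{theorem}\label{thm:upper}
Every generic set of $n$ points has at most $9.97^n$ rectangulations.
\end{theorem}

Our approach resembles the description of diagonal rectangulations that underlies Meehan's Baxter posets \cite{meehan}, and which goes back to \cite{dulucq,FFNO,drec}.
There, one permutation is fed to two Catalan constructions.
Each builds a binary tree on one side of the diagonal, and the trees are glued along their leaves.
A rectangulation is then studied through its \emph{fiber}, the set of inputs producing it, which can be read from the adjacencies in the rectangulation.

For an arbitrary point set, we again split every wall at its point into two \emph{arms}.
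If the points lie on the top-left to bottom-right diagonal, then right arms meet only up arms and left arms meet only down arms; these are the twin trees.
In general, a vertical arm can meet horizontal arms of both kinds, and the relation ``ends on'' can have cycles, as in Figure~\ref{fig:windmill}.
Nevertheless, every rectangulation is produced by two sweeps, one that sees only right arms and one that sees only left arms.
We prove Theorem~\ref{thm:upper} by showing that the fibers of this construction are large on average.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7]
\draw (0,0) rectangle (5,5);
\draw (0,3)--(3,3);
\draw (3,5)--(3,2);
\draw (5,2)--(2,2);
\draw (2,0)--(2,3);
\foreach \p in {(1,3),(3,4),(4,2),(2,1)} \draw[fill] \p circle (.5ex);
\node at (1.6,3.35) {\small $A_1$};
\node at (3.45,3.4) {\small $A_2$};
\node at (3.4,1.62) {\small $A_3$};
\node at (1.55,1.6) {\small $A_4$};
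\end{tikzpicture}
\caption{A rectangulation of four points forming the pattern $3142$. Each of the arms $A_1,A_2,A_3,A_4$ ends on the next, cyclically.}\label{fig:windmill}
\end{figure}

Our second result shows that the base $8$ in the lower bound is not the truth.
Given a rectangulation $D$, let $b(D)$ be the number of endpoints of walls that lie on $\partial S$.
Define $W(P)=\sum_D 2^{b(D)}$, where the sum is over the rectangulations of $P$.

\begin{theorem}\label{thm:lower}
The limit $\lambda=\lim_{n\to\infty}R(n)^{1/n}$ exists and equals the supremum of $W(P)^{1/|P|}$ over all nonempty generic sets $P$.
Moreover, $\lambda\geq 4112^{1/4}>8.007$.
\end{theorem}

Our last result controls the speed of convergence, much as the Hammersley--Welsh bound \cite{HW} does for self-avoiding walks.

\begin{theorem}\label{thm:rate}
There is an effective constant $C$ such that, for all $n\geq2$,
$$\lambda^n e^{-C\sqrt n\log n}\leq R(n)\leq\lambda^n.$$
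In particular, $\lambda$ is a computable real number.
\end{theorem}

\begin{remark}
We do not find the exact value of $\lambda$.
The theorems give $8.007<\lambda\leq 9.97$, and the algorithm implicit in Theorem~\ref{thm:rate} is far too slow to narrow this interval in practice.
\end{remark}

Section~\ref{definitions} contains terminology and two ways of modifying a rectangulation.
In Section~\ref{sweeps}, we define the two sweeps, estimate their fibers, and prove Theorem~\ref{thm:upper}.
Theorem~\ref{thm:lower} is proved in Section~\ref{lower}, and Theorem~\ref{thm:rate} in Section~\ref{rate}.

\section{Rectangulations of Point Sets}\label{definitions}

Let $D$ be a rectangulation of $P$.
The \emph{orientation} of $D$ records which points have horizontal walls and which have vertical walls.
Since $P$ is generic, no two walls are collinear, and each point of $P$ lies in the interior of its own wall and on no other wall.
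The point divides its wall into two arms, which we direct away from the point and call \emph{right}, \emph{left}, \emph{up}, or \emph{down} arms.
The \emph{ray} of an arm is its prolongation to $\partial S$.
The rays depend only on the orientation, and we use them to identify arms in different rectangulations having the same orientation.

An arm \emph{lands on} an arm $A$ if it ends in the interior of $A$.
The \emph{degree} $d_A(D)$ is the number of arms that land on $A$.
By Definition~\ref{def:rect}, every arm ends at the first point of its ray that lies on $\partial S$ or in the interior of a perpendicular arm.
Thus, once the orientation is fixed, the vertical arms determine $D$, and so do the horizontal arms.

\begin{lemma}\label{lemma:extend}
Let $D$ be a rectangulation of $P$ and let $Q\subseteq P$.
The walls of the points of $Q$ can be prolonged to form a rectangulation of $Q$, without moving any endpoint that lies on $\partial S$ or in the interior of the wall of a point of $Q$.
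\end{lemma}

\begin{proof}
Erase the other walls.
Consider the remaining endpoints one at a time, and move each outward until it lies on $\partial S$ or in the interior of another current segment.
The interiors remain disjoint.
Since segments only grow, an endpoint that has been treated continues to satisfy Condition~2 of Definition~\ref{def:rect}.
\end{proof}

The next lemma concerns a form of the rotation of a T-junction used in \cite{ABP,AP}.

\begin{lemma}\label{lemma:slide}
Fix an orientation and a right arm $A$.
Call two rectangulations with this orientation equivalent if they agree on every horizontal arm other than $A$.
Each equivalence class can be listed as $D_0,\ldots,D_{m-1}$ so that $d_A(D_i)=i$.
If $V_1,\ldots,V_{m-1}$ are the arms that land on $A$ in $D_{m-1}$, from left to right, then for $i<m-1$ the arm $A$ lands on $V_{i+1}$ in $D_i$, and $D_i$ agrees with $D_{m-1}$ strictly to the left of the line containing $V_{i+1}$.
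\end{lemma}

\begin{proof}
Fix a class.
For each vertical arm $V$, let $\widehat V$ follow the ray of $V$ to the first point that lies on $\partial S$ or in the interior of a horizontal arm other than $A$.
Let $V_1,\ldots,V_s$ be the vertical arms $V$ such that $\widehat V$ crosses the ray of $A$, listed from left to right.
In any member of the class, each vertical arm $V$ equals $\widehat V$, unless $\widehat V$ meets the interior of $A$, in which case $V$ lands on $A$.
So in a member with $d_A=i$, the arms landing on $A$ are $V_1,\ldots,V_i$, and $A$ ends on $V_{i+1}$ (or on $\partial S$ if $i=s$).
In particular, there is at most one such member $D_i$.

Suppose that $D_i$ exists and $i\geq1$.
Shorten $A$ so that it ends on the line of $V_i$, and replace $V_i$ by $\widehat V_i$.
The interiors of the walls are still disjoint, and both new endpoints satisfy Condition~2 of Definition~\ref{def:rect}.
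So do all other endpoints, because no vertical arm became shorter and $V_1,\ldots,V_{i-1}$ still land on $A$.
Hence $D_{i-1}$ exists.
The remaining assertions follow from the description of $D_i$ above.
\end{proof}

\section{Twin Sweeps and Their Fibers}\label{sweeps}

In this section we fix $P$ and an orientation with $h$ horizontal and $v$ vertical walls.
Let $\mathcal D$ be the set of rectangulations of $P$ with this orientation.

A \emph{capacity vector} $c$ assigns a nonnegative integer $c_A$ to each of the $2h$ horizontal rays.
During the following procedure, a horizontal ray is \emph{available} if the number of arms it has received so far is less than its capacity.
\begin{itemize}
\item \emph{First sweep.} Treat the vertical arms from left to right.
Each follows its ray and stops at the first available right ray, which receives it.
If it meets no available right ray, it stops on $\partial S$.
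\item \emph{Second sweep.} Treat the vertical arms from right to left.
Each retraces its segment from the first sweep and is cut off at the first available left ray, which receives it.
If it meets no available left ray, it is unchanged.
\end{itemize}
The two arms of a vertical wall meet different horizontal rays, so their relative order is irrelevant.
The \emph{fiber} of $D\in\mathcal D$ is the set of capacity vectors for which this procedure outputs the vertical arms of $D$.
Because the vertical arms determine $D$, distinct rectangulations have disjoint fibers.

To exhibit elements of a fiber, we need three more terms.
In a rectangulation $D$, a vertical arm $V$ \emph{points at} a right arm $A$ if $A$ is the first right arm whose interior is met by the ray of $V$.
Every arm that lands on $A$ points at $A$.
The other arms pointing at $A$ are the \emph{visitors} of $A$; each of them lands on a left arm before it can reach $A$.
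List the arms pointing at $A$ from left to right.
The \emph{tail} of this list is the part that follows the last arm landing on $A$, or the whole list if no arm lands on $A$.
Let $g_A(D)$ be the length of the tail and let $t_A(D)$ be the number of entries before the tail.
See Figure~\ref{fig:visitors}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\draw[very thick] (0,0)--(9,0);
\draw (9,-1.3)--(9,1.8);
\draw (2,-1.6)--(2,0);
\draw (5,1.3)--(5,0);
\draw (4.2,.9)--(-.8,.9);
\draw (3.2,1.7)--(3.2,.9);
\draw[dashed] (3.2,.9)--(3.2,0);
\draw (8,-.9)--(2,-.9);
\draw (7,-1.8)--(7,-.9);
\draw[dashed] (7,-.9)--(7,0);
\foreach \p in {(0,0),(9,-1.3),(2,-1.6),(5,1.3),(4.2,.9),(3.2,1.7),(8,-.9),(7,-1.8)} \draw[fill] \p circle (.5ex);
\node at (1,-.35) {$A$};
\end{tikzpicture}
\caption{Part of a rectangulation. The right arm $A$ has two visitors, whose rays are continued by dashed segments. Here $d_A=2$, $t_A=3$, and $g_A=1$.}\label{fig:visitors}
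\end{figure}

The first sweep may let arms in the tail pass through $A$, because the second sweep cuts them off in any case.
The next lemma makes this precise.

\begin{lemma}\label{lemma:fiber}
Let $D\in\mathcal D$, and choose $u_A\in\{0,\ldots,g_A\}$ for each right arm $A$.
The fiber of $D$ contains a vector $c$ with the following properties, in which sums are over right arms:
\begin{enumerate}
\item $c_A=d_A$ for each left arm $A$.
\item $c_A=t_A+g_A-u_A+s_A$ for each right arm $A$, where $s_A\geq0$ and $\sum s_A\leq\sum u_A$.
\item $\sum c_A\leq 2v$.
\end{enumerate}
These vectors can be chosen to be distinct for distinct choices of $(u_A)$.
\end{lemma}

\begin{proof}
For each right arm $A$, \emph{select} the first $t_A+g_A-u_A$ arms pointing at $A$.
These include all arms that land on $A$.
Let $A^-$ be the part of the interior of $A$ up to and including its intersection with the ray of the last selected arm; if no arm is selected, let $A^-$ be empty.
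For each vertical arm $V$ of $D$, let $V^+$ follow the ray of $V$ to the first point on $\partial S$ or in one of the sets $A^-$.
Then $V^+\supseteq V$, with equality unless $V$ lands on a left arm.

For a right arm $A$, define $c_A$ to be the number of segments $V^+$ that end in $A^-$.
For a left arm, define $c_A=d_A$.
Properties 1 and 3 are immediate.
If $V$ is selected for $A$, then $V^+$ ends in $A^-$.
If $V$ points at no right arm, then $V^+$ ends on $\partial S$.
There are exactly $\sum u_A$ other vertical arms, and Property 2 follows.

We claim that the first sweep produces the segments $V^+$.
Assume this for the arms treated before $V$, and let $x$ be a point at which the ray of $V$ crosses the ray of a right arm $A$.
The latter ray is available exactly when one of the $c_A$ segments ending in $A^-$ ends at $x$ or to the right of $x$.
If $A^-$ is nonempty, the last of these segments ends at the rightmost point of $A^-$.
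So the ray is available exactly when $x\in A^-$, and the claim follows by induction.

A similar induction applies to the second sweep.
Assume that the arms treated before $V$ have been cut to their lengths in $D$.
The ray of a left arm $A$ is then available at a crossing point $x$ exactly when, in $D$, some arm lands on $A$ at $x$ or to the left of $x$.
Such a point $x$ lies in the interior of $A$, and hence not in the interior of $V$.
If $V$ lands on a left arm, then its endpoint is such a point, so $V^+$ is cut back to $V$.
Otherwise $V^+=V$ and no cut occurs.
Thus $c$ is in the fiber of $D$.

Finally, $c$ determines the segments $V^+$.
Given $D$, we recover $u_A$ as the number of arms $V$ pointing at $A$ for which $V^+$ does not end on $A$.
\end{proof}

We now put a probability measure on capacity vectors.
Set
$$z=0.86,\qquad y=0.72,\qquad f(j)=z^{\min(j,4)},\qquad \Phi=\sum_{j\geq0}f(j)y^j.$$
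Choose the capacities independently.
A left ray has capacity $j$ with probability $2^{-j-1}$, and a right ray has capacity $j$ with probability $f(j)y^j/\Phi$.
Let $p(D)$ be the probability of the fiber of $D$.
For a right arm $A$, define
$$w_A(D)=\sum_{u=0}^{g_A}f(t_A+g_A-u)\,z^u.$$
Let $\ell(D)$ and $r(D)$ be the numbers of vertical arms that land on left arms and on right arms, respectively.

\begin{lemma}\label{lemma:prob}
Every $D\in\mathcal D$ satisfies
$$p(D)\geq(2\Phi)^{-h}\,y^{2v}\,2^{-\ell(D)}\prod_{A\text{ right}}w_A(D).$$
\end{lemma}

\begin{proof}
Consider one of the vectors $c$ given by Lemma~\ref{lemma:fiber}.
By Property 1, its left capacities have probability $2^{-h-\ell(D)}$.
Since $f(j+s)\geq f(j)z^s$, Properties 2 and 3 show that its right capacities have probability at least
$$\Phi^{-h}y^{2v}\prod_{A\text{ right}} f(t_A+g_A-u_A)\,z^{u_A}.$$
Multiply these two quantities and sum over all choices of $(u_A)$.
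\end{proof}

Visitors that precede the tail make $w_A$ small.
However, shortening $A$ as in Lemma~\ref{lemma:slide} moves them into the tail, where they add terms to $w_A$.
The gain pays for the loss on average.
Averaging across different configurations in this way follows the spirit of the charging schemes of Sharir and Welzl \cite{SW}, which were applied to rectangulations in \cite{AP}.

\begin{lemma}\label{lemma:average}
If $D$ is chosen uniformly from $\mathcal D$ and $A$ is a right arm, then
$$\E[\log w_A(D)]\geq \E[d_A(D)]\log z.$$
\end{lemma}

\begin{proof}
It suffices to show that each class $D_0,\ldots,D_{m-1}$ of Lemma~\ref{lemma:slide} satisfies
\begin{equation}\label{eq:class}
\prod_{i=0}^{m-1}z^{-i}w_A(D_i)\geq1.
\end{equation}
In $D_{m-1}$, the arms landing on $A$ divide $A$ into $m$ pieces.
Let $g_0,\ldots,g_{m-1}$ be the numbers of visitors whose rays meet these pieces, from left to right.
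By Lemma~\ref{lemma:slide}, the visitors of $A$ in $D_i$ are exactly the visitors of the first $i+1$ pieces.
Therefore
$$t_A(D_i)=i+g_0+\cdots+g_{i-1}\qquad\text{and}\qquad g_A(D_i)=g_i.$$

The term $u=0$ shows that $w_A\geq z^4$, so the factors of \eqref{eq:class} with $i\geq4$ are at least $1$.
For $i\leq3$ and $0\leq u\leq g_i$, subadditivity of $x\mapsto\min(x,4-i)$ gives
$$\min\bigl(t_A(D_i)+g_i-u,\,4\bigr)\leq i+\sum_{k<i}\min(g_k,4-i)+\min(g_i-u,4).$$
Writing $T(g)=\sum_{u=0}^g f(g-u)z^u$, we obtain
$$z^{-i}w_A(D_i)\geq T(g_i)\prod_{k<i}z^{\min(g_k,4-i)}.$$
Multiply over $i<\min(m,4)$ and collect the factors involving each $g_k$.
Since $z<1$, the left side of \eqref{eq:class} is at least $\prod_{k<\min(m,4)}\varphi(g_k)$, where
$$\varphi(g)=T(g)\,z^{\min(g,3)+\min(g,2)+\min(g,1)}.$$

It remains to check that $\varphi(g)\geq1$ for all $g$.
For $g\leq4$ we have $T(g)=(g+1)z^g$.
For $g\geq4$ we have $T(g+1)=z^4+zT(g)$, and since $1+5z\geq5$, induction gives $T(g)\geq5z^4$.
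Thus $\varphi(0)=1$,
$$\varphi(1)=2z^4>1.09,\qquad \varphi(2)=3z^7>1.04,\qquad \varphi(3)=4z^9>1.02,$$
and $\varphi(g)\geq5z^{10}>1.10$ for $g\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix an orientation and choose $D$ uniformly from $\mathcal D$.
After reflecting in a vertical line if necessary, we may assume that $\E[\ell]\leq\E[r]$.
The fibers are disjoint, so $\sum_{D}p(D)\leq1$.
By concavity of the logarithm, $\log|\mathcal D|\leq-\E[\log p(D)]$.
The degrees of the right arms add up to $r(D)$, so Lemmas~\ref{lemma:prob} and~\ref{lemma:average} give
$$\log|\mathcal D|\leq h\log(2\Phi)+2v\log(1/y)+\E[\ell]\log2+\E[r]\log(1/z).$$
Because $\log 2\geq\log(1/z)$ and $\E[\ell]\leq\E[r]$, the sum of the last two terms is at most $\frac12\E[\ell+r]\log(2/z)\leq v\log(2/z)$.
Hence
$$|\mathcal D|\leq(2\Phi)^h\Bigl(\frac{2}{zy^2}\Bigr)^v.$$
Exchanging the coordinate axes yields the same bound with $h$ and $v$ exchanged.
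The geometric mean of the two bounds is $(4\Phi/(zy^2))^{n/2}$.
There are $2^n$ orientations, so
$$R(P)\leq\Bigl(\frac{16\Phi}{zy^2}\Bigr)^{n/2}.$$
Now $zy=0.6192$ and $zy^2=0.445824$, while
$$\Phi=1+zy+(zy)^2+(zy)^3+\frac{(zy)^4}{1-y}<2.766.$$
Therefore $16\Phi/(zy^2)<99.3<9.97^2$.
\end{proof}

\section{Exceeding the Baxter Growth Constant}\label{lower}

Place an extremal set of $a$ points to the left of a new point and an extremal set of $a'$ points to its right, keeping the union generic.
Giving the new point a vertical wall of full height shows that
\begin{equation}\label{eq:super}
R(a+a'+1)\geq R(a)R(a'),
\end{equation}
where $R(0)=1$.
So the sequence $R(n-1)$ is supermultiplicative.
By Fekete's lemma and Theorem~\ref{thm:upper}, the limit $\lambda=\lim R(n)^{1/n}$ exists and is at most $9.97$.

To bound $\lambda$ from below, we return to the twin tree picture and replace each point of the diagonal by a copy of a fixed set.

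\begin{proposition}\label{prop:weight}
Every set $P$ of $n\geq1$ points satisfies $W(P)\leq\lambda^n$.
\end{proposition}

\begin{proof}
Let $P^*$ be the reflection of $P$ in a line of slope $1$.
This reflection exchanges right with up and left with down, and $W(P^*)=W(P)$.
Place $2m$ small boxes in the interior of $S$, each strictly below and to the right of its predecessor.
Fill them alternately with copies of $P$ and $P^*$.
We construct a random rectangulation $D$ of the resulting $2mn$ points.

Independently in each box, choose a rectangulation $D_i$ of that box with probability $2^{b(D_i)}/W(P)$.
Then prolong the arms that reach the boundaries of their boxes.
None of them can enter another box.
Right arms can meet only up arms from later boxes, and left arms can meet only down arms from earlier boxes.

Treat the prolonged up arms from left to right.
Each meets the surviving right arms from bottom to top, and at each meeting a fair coin decides which of the two arms lands on the other.
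The up arm continues until it loses a toss or reaches $\partial S$.
Right arms that never lose a toss continue to $\partial S$.
Treat the down and left arms by the same rule, rotated by $180$ degrees.
The result is a rectangulation $D$, from which the $D_i$ and all coin tosses can be recovered.
Each toss stops exactly one arm, so there are $\sum_i b(D_i)-b(D)$ tosses.
Thus each possible outcome $D$ has probability
\begin{equation}\label{eq:outcome}
2^{b(D)}/W(P)^{2m}.
\end{equation}

We claim that $\E[b(D)]=O(\sqrt m)$, where the constant depends on $P$.
Give each prolonged up arm an unlimited sequence of tosses, and let $\xi$ be its number of wins before its first loss.
Then $\xi$ has mean $1$ and finite variance.
Define a walk $X$, starting at $0$, by passing through the boxes in order.
At each box, take a step $-\xi$ for each prolonged up arm and then a step $+1$ for each prolonged right arm.
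The number of surviving right arms makes the same steps, except that it is set to $0$ whenever it would become negative.
Hence the number of right arms that reach $\partial S$ is $X_{\mathrm{end}}-\min X$.

The increments of $X$ over the $m$ consecutive pairs of boxes are independent and identically distributed, with finite variance.
They have mean $0$, because each pair emits equally many right arms and up arms in expectation.
Within a pair, $X$ is never more than $2n$ below its value at the end of the pair.
Doob's $L^2$ maximal inequality therefore gives $\E[X_{\mathrm{end}}-\min X]=O(\sqrt m)$.
Since the tosses are fair, equally many right arms and up arms are stopped in expectation.
So the expected number of up arms reaching $\partial S$ is also $O(\sqrt m)$.
The same argument applies to left and down arms, which proves the claim.

By Markov's inequality, there is a constant $K$ such that $b(D)\leq K\sqrt m$ with probability at least $1/2$.
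By \eqref{eq:outcome},
$$R(2mn)\geq 2^{-K\sqrt m-1}\,W(P)^{2m}.$$
Take $2m$-th roots and let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lemma:3142}
The set $P=\{(1,3),(2,1),(3,4),(4,2)\}$ satisfies $W(P)=4112$.
\end{lemma}

\begin{proof}
For a set $Q$ with orientation $o$, let $W(Q,o)$ be the part of the sum $W(Q)$ coming from that orientation.
Call a point $q\in Q$ \emph{removable} if it is topmost or bottommost and has a horizontal wall, or if it is leftmost or rightmost and has a vertical wall.
We claim that $W(Q,o)=4\,W(Q\setminus\{q\},o)$ when $q$ is removable.

By symmetry, assume that $q$ is topmost.
Erase its wall, and prolong to the top of $S$ the arms that landed on it.
This gives a rectangulation $D'$ of $Q\setminus\{q\}$.
Conversely, given $D'$, suppose that $k$ up arms reach the top of $S$ to the right of $q$.
The right arm of $q$ either stops the first $i<k$ of them and lands on the next, or stops all $k$ and reaches $\partial S$.
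Together, these choices multiply the weight by $\sum_{i<k}2^{-i}+2\cdot2^{-k}=2$.
The left arm independently contributes another factor $2$, proving the claim.

If a nonempty oriented set has no removable point, then its topmost, bottommost, leftmost, and rightmost points are distinct.
So $W(Q,o)=4^{|Q|}$ whenever $|Q|\leq3$.
Fifteen of the sixteen orientations of $P$ have a removable point, and each of these contributes $256$.

The remaining orientation is that of Figure~\ref{fig:windmill}.
The four unlabeled arms always reach $\partial S$, contributing a factor $16$.
The ray of each $A_i$ has two crossings with other rays, and its second crossing is the first crossing of $A_{i+1}$, with indices modulo $4$.
Definition~\ref{def:rect} requires precisely that each $A_i$ end at a crossing or on $\partial S$, and that $A_{i+1}$ end at its first crossing if and only if $A_i$ reaches $\partial S$.
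So a rectangulation is determined by the set of $i$ for which $A_i$ reaches $\partial S$, and this can be any set without two cyclically consecutive elements.
This orientation contributes $16(1+4\cdot2+2\cdot4)=272$.
In total, $W(P)=15\cdot256+272=4112$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have seen that $\lambda$ exists.
The supremum of $W(P)^{1/|P|}$ is at most $\lambda$ by Proposition~\ref{prop:weight}, and it is at least $\lambda$ because $W(P)\geq R(P)$.
Lemma~\ref{lemma:3142} now gives $\lambda\geq4112^{1/4}>8.007$.
\end{proof}

\section{The Rate of Convergence}\label{rate}

We use the following form of the planar separator theorem.

\begin{theorem}[{\cite{LT}}]\label{thm:LT}
There is an effective constant $C_0$ such that, for every $k\geq1$, every planar graph with $N$ vertices has a set of at most $C_0N/\sqrt k$ vertices whose deletion leaves no component with more than $k$ vertices.
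\end{theorem}

The next lemma cuts a rectangulation into small pieces.
Its point is that the resulting partition of $P$ has a short description.

\begin{lemma}\label{lemma:pieces}
There are effective constants $C_1$ and $k_0$ such that, for all $k\geq k_0$,
$$\lambda\leq e^{C_1(\log k)/\sqrt k}\max_{k/2\leq j\leq k}R(j)^{1/j}.$$
\end{lemma}

\begin{proof}
Let $D$ be a rectangulation of a set $P$ of $n\geq 1$ points.
Each side of a room lies in $\partial S$ or in a single wall.
Let $G$ be the graph whose vertices are the walls and rooms, with each room adjacent to the at most four walls containing its sides.
This graph has $2n+1$ vertices.
It is planar, as one sees by shortening the walls slightly and contracting each to a point.
By Theorem~\ref{thm:LT}, we can delete a set $X$ of $O(n/\sqrt k)$ vertices so that every remaining component has at most $k/2$ vertices.

Let $E\subseteq P$ consist of the points whose walls belong to $X$ or are adjacent to a room in $X$.
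Let $K$ be the union of the interiors of the walls of $E$.
Say that two points of $P\setminus E$ are in the same \emph{block} if they are joined by a polygonal path in the interior of $S$ that avoids $K$.
If $p,q\notin E$ and the wall of $p$ ends on the wall of $q$, then $p$ and $q$ are in the same block, since we may walk along these two walls.

We claim that each block has at most $k/2$ points.
A path as above passes through interiors of rooms and interiors of walls of $P\setminus E$.
When it passes between a room and a wall, the two are adjacent in $G$.
When it passes between two walls, both are adjacent to a room with a corner at their junction.
By the choice of $E$, none of these walls or rooms is in $X$.
So the walls of a block lie in one component of $G-X$, proving the claim.
By a fixed greedy rule, merge the blocks into \emph{parts} with at most $k$ points each, all but at most one of which have at least $k/2$ points.

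We now encode $D$.
Let $E'$ consist of $E$ and all points whose walls contain an endpoint of a wall of $E$.
Then $|E'|\leq3|E|\leq12|X|\leq\varepsilon n$, where $\varepsilon=C_2/\sqrt k$ for an effective constant $C_2$.
Choose $k_0\geq 2$ so that $\varepsilon\leq1$ for $k\geq k_0$.
Lemma~\ref{lemma:extend} gives a rectangulation $D'$ of $E'$ in which the walls of $E$ are the same as in $D$.
The triple $(E,E',D')$ determines $K$, and hence the parts.
By Theorem~\ref{thm:upper}, the number of possible triples is at most
$$\sum_{j\leq\varepsilon n}\binom nj2^j10^j\leq(20e/\varepsilon)^{\varepsilon n}.$$

For each part $Q$, Lemma~\ref{lemma:extend} gives a rectangulation $D_Q$ of $Q$.
In $D$, an arm of a point of $Q$ ends on $\partial S$, on a wall of $Q$, or in $K$, and its interior avoids $K$.
So this arm is obtained from the corresponding arm of $D_Q$ by cutting at the first point of $K$, if there is one.
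Thus the triple and the rectangulations $D_Q$ determine $D$.
Writing $\nu$ for the maximum in the statement, we conclude that
$$R(n)\leq(20e/\varepsilon)^{\varepsilon n}\,\nu^n\,10^k.$$
Take $n$-th roots and let $n\to\infty$.
The lemma follows because $\varepsilon\log(20e/\varepsilon)=O((\log k)/\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $\delta(n)=n\log\lambda-\log R(n)$.
Since $R(P)\leq W(P)$, Proposition~\ref{prop:weight} shows that $\delta(n)\geq0$.
For $n>k_0$, Lemma~\ref{lemma:pieces} with $k=n-1$ provides an integer $j$ with $(n-1)/2\leq j\leq n-1$ and $\delta(j)\leq C_1\sqrt n\log n$.
By \eqref{eq:super},
$$\delta(n)\leq\delta(n-1-j)+C_1\sqrt n\log n+\log 10.$$
Here $n-1-j\leq n/2$.
Iterate until the argument is at most $k_0$, at which point $\delta\leq k_0\log10$.
Summing the resulting geometric series gives $\delta(n)\leq C\sqrt n\log n$ for an effective constant $C$.
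Finally, $R(n)$ can be found by a finite search, and $R(n)^{1/n}$ approximates $\lambda$ within the factor $e^{C(\log n)/\sqrt n}$.
Hence $\lambda$ is computable.
\end{proof}

\end{document}
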